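# Asymptotic Optimality of Load Balancing with Memory for Heterogeneous Service Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sending each job to the shortest of $d$ randomly sampled queues works very well with identical servers, but it can be unstable when server speeds differ. It has been known since 2002 that remembering one short queue restores stability. The size of the queues in equilibrium, and the value of further memory, have remained open. We answer both questions for $d$ samples and $m$ remembered queues, at every subcritical load and for arbitrary speeds in a fixed range. Under the greedy policy, the longest of $N$ queues has stationary mean $\log\log N/\log\alpha+O(1)$, where $\alpha$ is the larger root of $\alpha^2-(1+d+dm)\alpha+d=0$. No policy with the same samples and memory improves on this by more than an additive constant, even if it knows all speeds and queue lengths. The main difficulty is to obtain bounds that are uniform in $N$ without monotonicity or symmetry. We use the drift of an exponential Lyapunov function, with a correction term that lets the memory imitate any routing distribution of bounded density. The same method determines the gap of the heavily loaded balls-into-bins process with memory up to an additive constant.

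## 1 Introduction

In a large service system, the dispatcher can inspect only a few servers for each job. The standard model has $N$ parallel queues and jobs arriving at rate $N\lambda$. Under the SQ($d$) policy, each job joins the shortest of $d$ randomly sampled queues. With identical servers and $d\ge2$, the stationary queue length has a doubly exponential tail [13, 17], and the longest queue has length $\log\log N/\log d+O(1)$ [9].

These guarantees fail when speeds differ [14]. Suppose that half of the servers have rate $\mu$. A fraction $2^{-d}$ of the jobs sample only these servers, so the system is unstable whenever $\lambda2^{-d}>\mu/2$.

Shah and Prabhakar [16] proposed a remedy that needs no knowledge of the speeds. The dispatcher remembers the shortest queue it has just seen and offers it to the next job. They showed that this restores stability. However, stability for each $N$ says nothing about performance as $N$ grows. Even with identical servers, the rigorous large-system analysis covers only bounded time intervals and one remembered queue [10]. This leaves two questions: *how long are the equilibrium queues of a large heterogeneous system when the dispatcher remembers $m$ queues?* and *can a cleverer use of the same samples and memory make them shorter?*

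### 1.1 Contributions

Both answers are expressed through the number

$$\alpha=\alpha(d,m)=\frac{1+d+dm+\sqrt{(1+d+dm)^2-4d}}{2}.\tag{1}$$

It lies between $d(m+1)$ and $d(m+1)+1$, so memory multiplies the effect of sampling. Speeds and load affect only additive constants.

1. *Lower bound for all policies*: Under every policy with $d$ samples and $m$ remembered queues, the longest stationary queue has mean at least $\log_\alpha\log N-O(1)$. The policy may use the entire history. The proof exhibits runs of samples that exhaust the memory however it is managed.

2. *Stability and uniform bounds*: Under the greedy policy, the stationary queue lengths have an exponential moment bounded uniformly in $N$. The starting point is the technique of Bhambay and Mukhopadhyay [4]. They bound the drift of $\sum_ie^{\theta Q_i}$ under a join-the-shortest-queue policy by comparing the shortest queue with a speed-weighted average. With few samples this comparison fails in individual states. We recover it by adding one term for the remembered queue.

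3. *Exact tail exponent and optimality*: The stationary tail under the greedy policy is $\exp(-\Theta(\alpha^k))$, and the longest queue matches the lower bound. The proof uses a second Lyapunov function, which is a product over the remembered queues.

4. *Heavily loaded allocation*: If jobs never leave, the greedy policy has expected gap $\log_\alpha\log N+O(1)$ after any number $T\ge N$ of jobs, even with biased sampling.

### 1.2 Related works

Mitzenmacher, Prabhakar and Shah [12] analysed $N$ balls placed in $N$ uniformly sampled bins with $m=1$. They found the maximum load $\log\log N/\log\alpha(d,1)+O(1)$, and they also derived a fluid model for identical queues. Luczak and Norris [10] justified that fluid model on bounded time intervals, with the same exponent. Thus the value $\alpha(d,1)$ is due to these works, and stability with unequal speeds is due to [16]. We know of no earlier equilibrium bound for this policy with unequal speeds that is uniform in $N$. We also know of no exact exponent for $m\ge2$, or of a matching lower bound over all policies.

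Los, Sauerwald and Sylvester [8] studied the heavily loaded process with $d=m=1$ and biased sampling. Using exponential potentials, they proved that the gap is of order $\log\log N$, without identifying the leading constant. We determine the gap up to $O(1)$ for all $d$ and $m$. The corresponding result without memory is due to Berenbrink, Czumaj, Steger and Vöcking [3].

Other uses of memory have also been considered. Gamarnik, Tsitsiklis and Zubeldia [6] study how much memory and messaging are needed for stability with unknown speeds. Anselmi and Dufour [1] let the dispatcher keep a record for every server, whereas our memory has fixed size.

Besides the technique of [4], we use the layered induction of Azar, Broder, Karlin and Upfal [2] and the two-sided exponential potential of Peres, Talwar and Wieder [15]. The probabilistic inequalities we use can be found in [5, 11].

### 1.3 General Notations

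We write $[N]=\{1,\dots,N\}$ and $(x)_+=\max(x,0)$. The letters $c,C$ denote positive constants that may change between lines. They depend only on the parameters $d,m,a,b,\lambda$ of Section 2, as do the $O(1)$ terms. Except in Theorem 5, $N$ is assumed sufficiently large. The history up to time $t$ is $\mathcal F_t$, and $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$.

### 1.4 Organisation

Section 2 defines the systems and policies. Section 3 states the lower bound, and Section 4 states the results for the greedy policy. Uniform bounds are proved in Section 5. Section 6 analyses the memory, and Section 7 derives the doubly exponential tail. The lower bound is proved in Section 8, and Section 9 concludes. Three auxiliary proofs are in the appendices.

## 2 System Model

Fix integers $d,m\ge1$, constants $0<a\le1\le b$, and a load $\lambda\in(0,1)$. The system $\mathcal Q_N$ has $N$ servers with infinite buffers. Jobs arrive as a Poisson process of rate $N\lambda$. Server $i$ has exponential service times of rate $\mu_i$ and is sampled with probability $p_i$, where

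$$a\le\mu_i\le b,\qquad \sum_i\mu_i=N,\qquad \frac aN\le p_i\le\frac bN .$$

The speeds and sampling probabilities are otherwise arbitrary and may vary with $N$. The dispatcher holds a set $\mathcal M$ of $m$ distinct servers, called the *memory*.

**Definition 1.** Under a *$(d,m)$-policy*, each arrival draws $d$ independent samples from $(p_i)$. The *candidates* are the sampled and remembered servers. The job is sent to a candidate, and $m$ distinct candidates form the new memory. Both decisions may be randomised and may depend on the speeds and the entire history.

**Definition 2.** The policy MEM($d,m$) sends the job to a candidate with the shortest queue. It then remembers the $m$ candidates whose queues are shortest after this placement. Ties are broken uniformly at random.

We observe $\mathcal Q_N$ at the points of a Poisson clock of rate $(1+\lambda)N$, which leaves stationary distributions unchanged. Step $t$ leads from time $t$ to time $t+1$. It is an arrival with probability $\kappa=\lambda/(1+\lambda)$. With probability $\mu_i/((1+\lambda)N)$ it is a *potential departure* at server $i$, which removes a job if one is present.

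The *balls-into-bins system* $\mathcal B_N$ starts empty and has no departures. Every step is an arrival, so $\kappa=1$.

In both systems, $Q_i(t)$ is the number of jobs at server $i$. We put

$$X_k=\#\{i:Q_i\ge k\},\qquad H_k=\sum_i(Q_i-k)_+=\sum_{j>k}X_j,\qquad Y=\min_{i\in\mathcal M}Q_i,$$

and $Q_{\max}=\max_iQ_i$. In $\mathcal B_N$ we write $\mathrm{Gap}(t)=Q_{\max}(t)-t/N$.

## 3 Lower Bound on the Longest Queue

The following result limits how quickly the queue length profile can decay under any policy. It is proved in Section 8.

**Proposition 3.** *There is a constant $C_*$ with the following property. Consider either system under any $(d,m)$-policy. Let $K$ be an integer such that the average queue length is at least $K$ at all times $t\ge t_0$. Put*

$$y_s(t)=\frac{1+H_{K+s-1}(t)}N,\qquad s\ge0 .$$

*Then, for every $L\ge2$,*

$$\frac1N\sum_{t=t_0}^{t_0+N-1}\mathbb P\Big(Y(t)\ge K\ \text{ and }\ y_s(t)<L^{-C_*\alpha^s}\text{ for some }s\ge1\Big)\le\frac{C_*}L .$$

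Suppose that $Q_{\max}(t)\le K+k$ for an integer $k\ge0$. Then $y_{k+1}(t)=1/N$. Choose $\log L=\log N/(2C_*\alpha^{k+1})$ to obtain

$$\frac1N\sum_{t=t_0}^{t_0+N-1}\mathbb P\big(Y(t)\ge K,\ Q_{\max}(t)\le K+k\big)\le C\exp(-c\,\alpha^{-k}\log N).\tag{2}$$

If this choice gives $L<2$, then (2) holds by enlarging $C$.

**Theorem 4.** *Let $\mathcal Q_N$ be in a stationary regime under any $(d,m)$-policy. Then, for all $k\ge1$,*

$$\mathbb E[Q_{\max}]\ge\log_\alpha\log N-C,\qquad \frac{\mathbb E[H_{k-1}]}N\ge e^{-C\alpha^k}-\frac1N .$$

*The first bound also holds in $\mathcal B_N$ at time $N$.*

*Proof.* Take $K=t_0=0$, so that $Y(t)\ge K$ always holds. By stationarity, (2) bounds $\mathbb P(Q_{\max}\le k)$. Summing over $k<\log_\alpha\log N$ gives the first bound. In $\mathcal B_N$, use instead that $Q_{\max}(t)\le Q_{\max}(N)$ for $t\le N$. The second bound follows from Proposition 3 with $L=2+2C_*$. ∎

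## 4 Analysis setup and main results

From here through Section 7, the policy is MEM($d,m$). The pair $(\mathbf Q,\mathcal M)$ is then a Markov chain. Our first result gives an explicit bound that does not depend on $N$.

**Theorem 5.** *For every $\lambda<1$ and $N\ge m$, the system $\mathcal Q_N$ has a unique stationary distribution. With $\theta_0=a(1-\lambda)/(24b)$, it satisfies*

$$\frac1N\sum_i\mu_i\,\mathbb E\big[e^{\theta_0Q_i}\big]\le2 .$$

By Jensen's inequality and Little's law, the mean response time is at most $\log2/(\lambda a\theta_0)$ for every $N$.

The next theorem identifies the true decay rate. Let $z_k^{(N)}=\mathbb E[X_k]/N$ be the stationary probability that a uniformly chosen queue has at least $k$ jobs.

**Theorem 6.** *Consider $\mathcal Q_N$ in stationarity.*

(i) *(Tail): For every $k\ge1$,*

$$e^{-C\alpha^k}\le\liminf_{N\to\infty}z_k^{(N)}\le\limsup_{N\to\infty}z_k^{(N)}\le Ce^{-c\alpha^k}.$$

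(ii) *(Longest queue): $\mathbb P(Q_{\max}>\log_\alpha\log N+C)\le CN^{-3}$, and*

$$\mathbb E[Q_{\max}]=\frac{\log\log N}{\log\alpha}+O(1).$$

Together with Theorem 4, this shows that MEM($d,m$) minimises the mean longest queue among all $(d,m)$-policies, up to an additive constant. Some values of $\alpha$ are listed below. SQ($d$) with identical servers has exponent $d$.

| | $m=1$ | $m=2$ | $m=3$ |
|---|---|---|---|
| $d=1$ | 2.618 | 3.732 | 4.791 |
| $d=2$ | 4.562 | 6.702 | 8.772 |
| $d=3$ | 6.541 | 9.690 | 12.765 |

Our last result concerns the system without departures. Its constants do not depend on the number of jobs.

**Theorem 7.** *In $\mathcal B_N$, we have $\mathbb P(\mathrm{Gap}(T)>\log_\alpha\log N+C)\le CN^{-3}$ for every $T\ge0$. For every $T\ge N$,*

$$\mathbb E[\mathrm{Gap}(T)]=\frac{\log\log N}{\log\alpha}+O(1).$$

To treat both systems together, put $u_i(t)=Q_i(t)$ in $\mathcal Q_N$ and $u_i(t)=Q_i(t)-t/N$ in $\mathcal B_N$. After Theorem 5 is proved, $\mathcal Q_N$ is taken to be stationary and indexed by $t\in\mathbb Z$.

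## 5 Stability and uniform bounds

Consider one arrival. Let $D$ be the length of the queue it joins, measured before placement. Let $S$ be the length of the first sampled queue, and let $Y'$ be the new value of $Y$. Definition 2 gives

$$D\le\min(Y,S),\qquad Y'\le\min(Y,S)+1.\tag{3}$$

Put $B=4b/a$. The next lemma says that, up to a correction term, the policy does nearly as well as any routing distribution of bounded density.

**Lemma 8.** *Let $0<\theta\le1/(2B)$. Fix a state and a probability vector $\omega$ with $\omega_i\le2b/N$. The vector may depend on the state. At an arrival,*

$$\mathbb E\big[e^{\theta D}+B(e^{\theta Y'}-e^{\theta Y})\big]\le(1+2B\theta)\sum_i\omega_ie^{\theta Q_i},\tag{4}$$

$$\mathbb E\big[e^{-\theta D}+B(e^{-\theta Y'}-e^{-\theta Y})\big]\ge(1-B\theta)\sum_i\omega_ie^{-\theta Q_i}.\tag{5}$$

*Proof.* Put $V=e^{\theta Y}$ and $V_i=e^{\theta Q_i}$. By (3), we have $e^{\theta D}\le V$ and $e^{\theta Y'}\le e^\theta\big(V-(V-e^{\theta S})_+\big)$. Since $e^\theta-1\le2\theta$ and $p_i\ge a/N$, the left side of (4) is at most

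$$(1+2B\theta)V-\frac{aB}N\sum_i(V-V_i)_+\le(1+2B\theta)\sum_i\omega_i\big(V-(V-V_i)_+\big).$$

Here we used $aB/N=4b/N\ge(1+2B\theta)\omega_i$. Now (4) follows from $V-(V-V_i)_+\le V_i$.

For (5), put $V=e^{-\theta Y}$ and $V_i=e^{-\theta Q_i}$. Then $e^{-\theta D}\ge V$ and $e^{-\theta Y'}\ge e^{-\theta}\big(V+(e^{-\theta S}-V)_+\big)$. Since $e^{-\theta}\ge1-\theta\ge1/2$, the left side of (5) is at least

$$(1-B\theta)V+\frac{aB}{2N}\sum_i(V_i-V)_+\ge(1-B\theta)\sum_i\omega_i\big(V+(V_i-V)_+\big).$$

Finally, $V+(V_i-V)_+\ge V_i$. ∎

**Proof of Theorem 5**: For $0<\theta\le\theta_0=(1-\lambda)/(6B)$, define

$$\Gamma_\theta=\sum_ie^{\theta Q_i}+B(e^\theta-1)e^{\theta Y},\qquad M=\frac1N\sum_i\mu_ie^{\theta Q_i},\qquad I=\frac1N\sum_i\mu_i\mathbf 1(Q_i=0).$$

For arrivals, apply (4) with $\omega_i=\mu_i/N$. Departures cannot increase $Y$. Hence

$$(1+\lambda)\,\mathbb E_t[\Gamma_\theta(t+1)-\Gamma_\theta(t)]\le\lambda(e^\theta-1)(1+2B\theta)M-(1-e^{-\theta})(M-I).$$

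Our choice of $\theta_0$ gives $\lambda e^\theta(1+2B\theta)\le\lambda e^{(1-\lambda)/2}\le(1+\lambda)/2$. Therefore

$$\mathbb E_t[\Gamma_\theta(t+1)-\Gamma_\theta(t)]\le\frac{1-e^{-\theta}}{1+\lambda}\Big(I-\frac{1-\lambda}2M\Big).\tag{6}$$

Since $I\le1$ and $\Gamma_\theta\le2NM/a$, there is $c_\theta>0$, independent of $N$, such that

$$\mathbb E_t[\Gamma_\theta(t+1)]\le(1-c_\theta/N)\,\Gamma_\theta(t)+\theta.\tag{7}$$

Every state leads to an empty state. The empty states communicate, because an arrival can exchange a remembered server for any other server. So there is a single closed class, and it is aperiodic. By (7) and Foster's criterion, it is positive recurrent.

Iterating (7) and applying Fatou's lemma shows that $\Gamma_\theta$ has finite stationary mean. The stationary drifts of $\Gamma_\theta$ and $\sum_iQ_i$ therefore vanish. The second drift gives $\mathbb E[I]=1-\lambda$, and then (6) gives $\mathbb E[M]\le2$. ∎

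In $\mathcal B_N$, we use both inequalities of Lemma 8. Put $v=Y-t/N$ and define

$$\Gamma_\theta=\sum_i2\cosh(\theta u_i)+B(e^\theta-1)e^{\theta v}-B(1-e^{-\theta})e^{-\theta v}.$$

**Lemma 9.** *In $\mathcal B_N$, there is $\theta_0>0$ such that for $0<\theta\le\theta_0$,*

$$\sum_i\cosh(\theta u_i)\le\Gamma_\theta\le3\sum_i\cosh(\theta u_i),$$

*and (7) holds with $c_\theta=\theta/6$.*

The proof is in Appendix A. Using the appropriate $\theta_0$ for each system, we conclude that at all times

$$\mathbb E\sum_ie^{\theta_0|u_i(t)|}\le CN.\tag{8}$$

The induction in Section 7 needs a version of (8) that holds with high probability. It is proved in Appendix B.

**Lemma 10.** *In both systems, there are constants $\theta,C_0>0$ such that, at every time $t$,*

$$\mathbb P\Big(\sum_ie^{\theta u_i(t)}>C_0N\Big)\le CN^{-7}.$$

## 6 Drift of the memory

A job can join a long queue only if every remembered queue is long. This section bounds the probability of that event in terms of the queue length profile.

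Fix integers $K\ge0$ and $1\le k\le\log N$, and numbers $x_0,\dots,x_k\in[m/N,\,1/(64b)]$. Call a state *good* if $X_{K+j}\le Nx_j$ for $0\le j\le k$. Put

$$q_j=(2bx_j)^d,\qquad \varepsilon_k=3q_k\prod_{j=1}^k(8q_j)^m,\qquad R=\lceil\log^3N\rceil .$$

We extend $\mathcal B_N$ to negative times by keeping it empty, with no arrivals.

**Lemma 11.** *Let $\xi_t$ indicate that the states at times $t-R,\dots,t$ are good and that step $t$ sends a job to a queue of length at least $K+k$. Then $\mathbb E_{t-R}[\xi_t]\le\varepsilon_k$.*

*Proof.* In a good state, the probability that every sample is either remembered or of length at least $K+j$ is at most $q_j\le1/32$. Define

$$\gamma_j=\frac1{8q_j}\ge4,\qquad w(y)=\prod_{1\le j\le\min(y-K,\,k)}\gamma_j,\qquad W=\prod_{i\in\mathcal M}w(Q_i).$$

The function $w$ is nondecreasing. So departures cannot increase $W$, and the new memory minimises this product over all sets of $m$ candidates. Let $W'$ be the value after an arrival in a good state.

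First suppose that some sample is not remembered and has length less than $K$. This has probability at least $1-q_0$. The placement then changes no weight, and this sample could replace the remembered server of largest weight. Hence $W'\le\max(1,W/4)$.

Next we determine when $W$ can increase. If the job joins a queue outside the memory, the old memory is still available, so $W'\le W$. Suppose that the job joins a remembered queue, necessarily of length $Y$. If some sample outside the memory has length at most $Y$, it could replace that queue, and again $W'\le W$.

Thus $W'>W$ requires that $Y+1=K+j$ for some $j\in[k]$, and that every sample is remembered or has length at least $K+j$. This has probability at most $q_j$, and in that case $W'\le\gamma_jW$. Combining the cases,

$$\mathbb E[W']\le\frac W4+1+q_0W+\frac W8\le\frac W2+1 .$$

So every step from a good state satisfies $\mathbb E_t[W(t+1)]\le(1-\kappa/2)W(t)+\kappa$.

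The largest value of $W$ is $W_{\max}=\prod_{j=1}^k\gamma_j^m\le N^{dmk}$. Iterating the last inequality over $R$ steps gives

$$\mathbb E_{t-R}\big[W(t)\,\mathbf 1(\text{the states at }t-R,\dots,t\text{ are good})\big]\le(1-\kappa/2)^RW_{\max}+2\le3 .$$

If $t<R$ in $\mathcal B_N$, start the iteration from $W(0)=1$.

A job joins a queue of length at least $K+k$ only if $W=W_{\max}$ and all samples have length at least $K+k$. Markov's inequality now gives the bound $3q_k/W_{\max}=\varepsilon_k$. ∎

## 7 Doubly exponential tails

Lemma 11 suggests the recursion $x_{k+1}\approx x_k^d\prod_{j\le k}x_j^{dm}$. The exponent $\alpha$ appears because (1) gives

$$\alpha=d+\frac{dm\,\alpha}{\alpha-1}.\tag{9}$$

**Proposition 12.** *There are constants $k_0,A,C$ such that, for every $T\ge0$, the following hold with probability at least $1-CN^{-3}$. In both systems,*

$$\max_iu_i(T)\le\log_\alpha\log N+C .$$

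*In $\mathcal Q_N$, moreover, $X_{k_0+k}(T)\le N\max(e^{-A\alpha^k},N^{-1/4})$ for all $k\ge1$.*

*Proof.* **Step 1: Thresholds and rounds.** Let $A\ge1$ be a large constant and put $\ell_k=A(\alpha^k+\alpha)$. By (9), for $k\ge1$,

$$d\ell_k+dm\sum_{j=1}^k\ell_j-\ell_{k+1}=A\big((d-2)\alpha+d+dm\alpha k\big)\ge Ak.\tag{10}$$

Set $x_k=\max(e^{-\ell_k},N^{-1/4})$ for $k\ge1$, and $x_0=x_1$. Let $k^*$ be the first $k\ge1$ with $x_k=N^{-1/4}$. Then $k^*\le\log_\alpha\log N+1$. By (10), there is $C_1$, independent of $A$, such that

$$\varepsilon_k\le C_1^k\,e^{-Ak}\,e^{-\ell_{k+1}},\qquad1\le k<k^*.\tag{11}$$

*Round $r$* consists of the $N$ steps between times $rN$ and $(r+1)N$. Its reference level is $K_r=k_0$ in $\mathcal Q_N$ and $K_r=k_0+(r+1)_+$ in $\mathcal B_N$. Put

$$\bar r=\lfloor T/N\rfloor,\qquad r_k=\bar r-(k^*+1-k)(R+1).$$

Rounds $r_1,\dots,\bar r$ contain fewer than $N^2$ steps. By Lemma 10, except with probability $CN^{-5}$, the following holds at all times in each of these rounds:

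$$X_{K_r+j}\le C_0Ne^{-\theta(k_0+j)},\qquad j\ge0.\tag{12}$$

We work on this event and prove by induction on $k\le k^*$ that

$$H_{K_r+k-1}\le Nx_k\quad\text{throughout every round }r\in[r_k,\bar r].\tag{13}$$

Given $A$, choose $k_0$ so large that (12) implies both $X_{K_r}\le Nx_0$ and (13) for $k=1$.

**Step 2: Change over one round.** Assume (13) up to some $k<k^*$, and let $r>r_k$. We have $X_{K_r+j}\le H_{K_r+j-1}$ and $K_{r-1}\le K_r$. Hence all states in rounds $r-1$ and $r$ are good in the sense of Section 6, with $K=K_r$.

Split the steps of round $r$ into residue classes modulo $R+1$. In each class, apply Lemma 11 and the Azuma–Hoeffding inequality to the variables $\xi_t$. Except with probability $e^{-N^{1/4}}$, at most $N\varepsilon_k+N^{2/3}$ jobs join queues of length at least $K_r+k$ during the round. Only these jobs increase $H_{K_r+k}$.

Put $h(r)=H_{K_r+k}(rN)/N$ and $c_1=1-e^{-a/2}$. We claim that, except with a further probability $e^{-N^{1/4}}$,

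$$h(r+1)\le h(r)-c_1\frac{X_{K_r+k+1}(rN)}N+\varepsilon_k+2N^{-1/3}.\tag{14}$$

In $\mathcal Q_N$, each server has a potential departure during the round with probability at least $c_1$. If its initial length exceeds $K_r+k$, its first such departure lowers $H_{K_r+k}$ by one. McDiarmid's inequality for the number of these servers gives (14).

In $\mathcal B_N$ with $r\ge0$, raising the reference level by one lowers the sum by at least $X_{K_r+k+1}(rN)$. For $r<0$, we have $h(r)=h(r+1)=0$. So (14) holds in this system too.

**Step 3: The next level.** Write $x=x_{k+1}$ and $J=\lceil C_2\log(1/x)\rceil$. By (12), we can choose $C_2$, depending only on $\theta$ and $C_0$, so that

$$h(r)\le J\,\frac{X_{K_r+k+1}(rN)}N+\frac x4 .$$

We have $J\le CA\alpha^{k+1}$, $J\le C\log N$ and $x\ge N^{-1/4}$. By (11), a sufficiently large $A$ therefore ensures

$$\varepsilon_k+2N^{-1/3}\le\frac{c_1x}{4J}\qquad\text{for all }k<k^*.$$

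Substituting in (14) gives

$$h(r+1)-\frac x2\le\Big(1-\frac{c_1}J\Big)\Big(h(r)-\frac x2\Big).$$

Initially $h\le1$. After $R$ rounds, that is, for $r\ge r_{k+1}$, we have $h(r)\le3x/4$. Within a round, $H_{K_r+k}/N$ rises by at most $\varepsilon_k+N^{-1/3}\le x/4$. This proves (13) for $k+1$.

Only polylogarithmically many exceptional events have been excluded. This proves the assertion about $X_{k_0+k}(T)$, since $X_j$ is nonincreasing in $j$.

**Step 4: The last levels.** Take $k=k^*+24$. All states in rounds $r\ge r_{k^*}$ are good for this $k$, because $x_j=x_{k^*}$ for $j\ge k^*$. Moreover, $\varepsilon_k\le CN^{-6}$. By Lemma 11 and a union bound, except with probability $CN^{-4}$, no job joins a queue of length at least $K_r+k$ in any round $r\in[\bar r-R,\bar r]$.

At the start of these rounds, (12) shows that no queue exceeds the reference level by more than $C\log N$. In $\mathcal Q_N$, except with probability $Ne^{-cR}$, every server has at least $aR/4$ potential departures during the next $R$ rounds. These remove the excess. In $\mathcal B_N$, either the rounds start from the empty state or the reference level rises by $R$. In both systems, $Q_{\max}(T)\le K_{\bar r}+k$, as required. ∎

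**Proof of Theorem 6**: Proposition 12 gives the upper bound in (i) and the probability bound in (ii). By (8), $\mathbb E[\max_iu_i^2]\le C\log^2N$. Hence the exceptional event contributes $O(1)$ to $\mathbb E[Q_{\max}]$. Theorem 4 gives the matching lower bound.

For the lower bound in (i), Theorem 4 and (8) give, for every integer $J\ge1$,

$$e^{-C\alpha^k}-\frac1N\le\sum_{j\ge k}z_j^{(N)}\le Jz_k^{(N)}+Ce^{-\theta_0J}.$$

Take $J$ to be a sufficiently large multiple of $\alpha^k$, rounded up, and let $N\to\infty$. ∎

**Proof of Theorem 7**: The upper bounds follow in the same way. For the lower bound, fix an integer $0\le r\le\log_\alpha\log N$ and put

$$t_0=T-N,\qquad K=\lfloor T/N\rfloor-1-r,\qquad k=\lfloor\log_\alpha\log N\rfloor-r .$$

Every step with $Y(t)<K$ places a job in a queue of length less than $K$. The number of such steps after $t_0$ is therefore at most $\sum_i(K-Q_i(t_0))_+$. By (8), this has mean at most $CNe^{-\theta_0r}$.

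Since $Q_{\max}$ is nondecreasing in time, (2) now gives

$$\mathbb P\big(\mathrm{Gap}(T)\le\log_\alpha\log N-2r-3\big)\le\mathbb P\big(Q_{\max}(T)\le K+k\big)\le Ce^{-\theta_0r}+Ce^{-c\alpha^r}.$$

The gap is nonnegative, so summing over $r$ completes the proof. ∎

## 8 Optimality of the exponent

In this section we prove Proposition 3, so the policy is again arbitrary. A policy might save its memory for selected queue lengths. The next lemma shows that this cannot improve the exponent. Its proof is in Appendix C.

**Lemma 13.** *Let $n_j\ge0$ satisfy $\sum_{j=1}^sn_j\le ms$ for all $s$. Let $\beta>0$ and $U_0=0$, and define*

$$U_{s+1}=dU_s+d\sum_{j=1}^sn_jU_j+\beta(s+1),\qquad s\ge0 .$$

*Then $U_s\le C\beta\alpha^s$, where $C$ depends only on $d$ and $m$.*

**Proof of Proposition 3**: The proof has three steps.

**Step 1: Placements in a sparse tail are rare.** For $s\ge0$, put $\delta_s=(s+2)^{-2}$. Let $\chi_s(t)$ indicate that step $t$ sends a job to a queue of length at least $K+s$. Define

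$$Z_s(t)=\chi_s(t)\,y_{s+1}(t)^{\delta_s-1}\,\mathbf 1\big(y_{s+1}(t)\le\tfrac12\big),\qquad f_s=\min(y_{s+1},1)^{\delta_s}.$$

By concavity, an arrival raises $f_s$ by at least $\delta_sZ_s(t)/(2N)$.

Write $H=H_{K+s}$. A departure lowers $f_s$ only if $1\le H<N$. It does so with probability at most $bH/N$, and by at most $\delta_s(H/N)^{\delta_s-1}/N$. The expected loss per step is thus at most $b\delta_s/N$. Since $0\le f_s\le1$, any $n$ consecutive steps satisfy

$$\sum_t\mathbb E[Z_s(t)]\le\frac{2N}{\delta_s}+2bn.\tag{15}$$

**Step 2: Runs that exhaust the memory.** Fix a time $t$ with $Y(t)\ge K$. Evaluate all $y_s$ at time $t$, and put

$$\pi_s=\kappa\big(aX_{K+s}(t)/N\big)^d .$$

Call a sequence of integers $0\le s_1\le\dots\le s_n$ *admissible* if

$$\pi_{s_1}\cdots\pi_{s_j}\ge Le^{s_j}\,y_{s_j+1}^{1-\delta_{s_j}}\qquad\text{for every }j\le n.\tag{16}$$

Since $L\ge2$, this implies $y_{s_j+1}\le1/2$. Call the sequence *forcing* if, in addition, $j\le ms_j$ for $j<n$ and $n=ms_n+1$. We claim that if a forcing sequence exists, then

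$$\mathbb E_t\Big[\sum_{s\ge0}\sum_{j=1}^{ms+1}e^{-s}Z_s(t+j-1)\Big]\ge L.\tag{17}$$

Let $E_j$ be the event that, for each $i\le j$, step $t+i-1$ is an arrival whose samples all have length at least $K+s_i$. Queue lengths cannot fall during these steps. Hence

$$G_j=\frac{\mathbf 1(E_j)}{\pi_{s_1}\cdots\pi_{s_j}},\qquad G_0=1,$$

is a submartingale. Let $\tau$ be the first $j\le n$ with $\chi_{s_j}(t+j-1)=1$, and put $\tau=\infty$ if there is none.

We show that $\tau\le n$ on $E_n$. Suppose otherwise, and consider the room left in the current memory,

$$\sigma(s)=\sum_{i\in\mathcal M}(K+s-Q_i)_+ .$$

Initially $\sigma(0)=0$, and always $\sigma(s+1)\le\sigma(s)+m$. The $j$th job joins a queue of length less than $K+s_j$. This queue was not sampled, so it is remembered, and the placement lowers $\sigma(s_j)$ by one. The samples contribute nothing to $\sigma(s_j)$, so updating the memory cannot raise it. After $j$ jobs we therefore have $\sigma(s_j)\le ms_j-j$. This is negative for $j=n$, a contradiction.

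Optional stopping now gives $\sum_{j\le n}\mathbb E_t[G_j\mathbf 1(\tau=j)]\ge1$. On $E_j\cap\{\tau=j\}$, the first $j-1$ jobs have not changed $H_{K+s_j}$. By (16),

$$G_j\,\mathbf 1(\tau=j)\le L^{-1}e^{-s_j}Z_{s_j}(t+j-1).$$

Since $j\le ms_j+1$, this proves (17).

Sum (17) over $t_0\le t<t_0+N$ and use (15). We obtain

$$\begin{aligned}&L\sum_t\mathbb P\big(Y(t)\ge K\text{ and a forcing sequence exists at time }t\big)\\&\qquad\le\sum_{s\ge0}e^{-s}(ms+1)\Big(\frac{2N}{\delta_s}+2b(N+ms+1)\Big)\le CN.\end{aligned}\tag{18}$$

**Step 3: States with no forcing sequence.** Consider such a state. For $s=0,1,2,\dots$ in turn, append $s$ to an initially empty sequence as often as admissibility allows. Let $n_s$ be the number of copies appended. No prefix is forcing, so $n_0=0$ and $\sum_{j\le s}n_j\le ms$. Since a further copy of $s$ cannot be appended,

$$\pi_s\prod_{j\le s}\pi_j^{n_j}<Le^s\,y_{s+1}^{1-\delta_s}.\tag{19}$$

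Put $g_s=(-\log y_s)_+$ and $c_0=\kappa(a/2)^d$. The assumption on the average queue length gives $y_0\ge1$, so $g_0=0$. We claim that

$$\pi_s\ge c_0e^{-dg_s}\qquad\text{if }y_{s+1}\le y_s/2\ \text{ or }\ n_s\ge1.\tag{20}$$

If $y_{s+1}\le y_s/2$, this follows from $X_{K+s}/N=y_s-y_{s+1}\ge y_s/2$. Otherwise $n_s\ge1$, and (16) gives $\pi_s\ge y_{s+1}>y_s/2$, which also implies (20).

If $y_{s+1}>y_s/2$, then $g_{s+1}\le g_s+\log2$. If not, take logarithms in (19) and use (20). In both cases,

$$(1-\delta_s)\,g_{s+1}\le dg_s+d\sum_{j=1}^sn_jg_j+\beta(s+1),\qquad\beta=\log L+1+m\log(1/c_0).$$

Multiply by $\prod_{j<s}(1-\delta_j)$. By induction, $g_s\prod_{j<s}(1-\delta_j)\le U_s$, with $U_s$ as in Lemma 13. The infinite product equals $1/2$, so $g_s\le C\alpha^s\log L$ for every $s\ge1$. Together with (18), this proves the proposition. ∎

## 9 Conclusion and Future Works

We have determined the equilibrium tail exponent of load balancing with $d$ samples and $m$ remembered queues, and the mean longest queue up to an additive constant. The results hold for unequal, unknown speeds at every subcritical load. In this setting, the greedy policy is optimal up to an additive constant among all policies with the same samples and memory. The same exponent governs its heavily loaded gap.

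Several questions remain. We have not identified the limiting queue length distribution itself, and the constants in Theorem 6 are not uniform as $\lambda\to1$. For $T\gg N$, our lower bound on the gap concerns only the greedy policy. Finally, Definition 1 requires identically distributed samples. It would be interesting to find the best exponent when memory is combined with the asymmetric sampling of Vöcking [7].

## Appendix A: Proof of Lemma 9

Put $\Lambda=N^{-1}\sum_i\cosh(\theta u_i)$ and assume $B\theta\le1/4$. Since $v$ equals one of the $u_i$, we have $N\Lambda\le\Gamma_\theta\le3N\Lambda$. Write $\Gamma_\theta=\Gamma^++\Gamma^-$, where

$$\Gamma^+=\sum_ie^{\theta u_i}+B(e^\theta-1)e^{\theta v},\qquad\Gamma^-=\sum_ie^{-\theta u_i}-B(1-e^{-\theta})e^{-\theta v}.$$

Let $\omega$ give weight $2/N$ to each of the $\lfloor N/2\rfloor$ shortest queues. If $N$ is odd, give the remaining weight $1/N$ to the middle queue. Lemma 8 yields

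$$\mathbb E_t[\Gamma^+(t+1)]\le e^{-\theta/N}\Big(\Gamma^++(e^\theta-1)(1+2B\theta)\sum_i\omega_ie^{\theta u_i}\Big),$$

$$\mathbb E_t[\Gamma^-(t+1)]\le e^{\theta/N}\Big(\Gamma^--(1-e^{-\theta})(1-B\theta)\sum_i\omega_ie^{-\theta u_i}\Big).$$

Put $\phi_i=\sinh(\theta u_i)$, and let $\phi_*=\sinh(\theta u_*)$ be a median of these numbers. Expand in $\theta$ and use $\sum_i\omega_ie^{\pm\theta u_i}\le4\Lambda$. This gives

$$\begin{aligned}\mathbb E_t[\Gamma_\theta(t+1)-\Gamma_\theta(t)]&\le2\theta\sum_i\Big(\omega_i-\frac1N\Big)\phi_i+C\theta^2\Lambda\\&=-\frac{2\theta}N\sum_i|\phi_i-\phi_*|+C\theta^2\Lambda.\end{aligned}\tag{21}$$

We next show that $\sum_i|\phi_i-\phi_*|\ge N|\phi_*|/2$. By symmetry, assume $u_*>0$. At least $N/2$ of the $u_i$ are at least $u_*$, and $\sum_iu_i=0$. So the number $n$ of negative $u_i$ satisfies $0<n\le N/2$, and their absolute values sum to at least $Nu_*/2$. By convexity of $\sinh$ on $[0,\infty)$,

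$$\sum_i|\phi_i-\phi_*|\ge\sum_{u_i<0}\sinh(\theta|u_i|)\ge n\sinh\Big(\frac{\theta Nu_*}{2n}\Big)\ge\frac N2\phi_* .$$

It follows that

$$N(\Lambda-1)\le\sum_i|\phi_i|\le3\sum_i|\phi_i-\phi_*| .$$

For small $\theta$, the right side of (21) is therefore at most $\theta-\theta\Lambda/2\le\theta-\theta\Gamma_\theta/(6N)$. ∎

## Appendix B: Proof of Lemma 10

Take $\theta=\theta_0/100$. Call a state *regular* if $\max_i|u_i|\le10\theta_0^{-1}\log N$. By (8), the state at any given time is irregular with probability at most $CN^{-9}$. From a regular state, one step changes $\Gamma_\theta$ by at most $CN^{1/10}$.

Put $s=t-N^2$ in $\mathcal Q_N$ and $s=(t-N^2)_+$ in $\mathcal B_N$. Except with probability $CN^{-7}$, all states between times $s$ and $t$ are regular. Let $\rho=1-c_\theta/N$ and $\Delta_j=\Gamma_\theta(j+1)-\mathbb E_j[\Gamma_\theta(j+1)]$. On this event, (7) gives

$$\Gamma_\theta(t)\le\rho^{t-s}\Gamma_\theta(s)+\frac{\theta N}{c_\theta}+\sum_{j=s}^{t-1}\rho^{t-1-j}\Delta_j\,\mathbf 1(\text{the state at time }j\text{ is regular}).$$

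The first term is at most $3N$. Indeed, either $t-s=N^2$ and $\Gamma_\theta(s)\le CN^{11/10}$, or the system is empty at time $s=0$.

The last sum consists of martingale differences whose squared bounds add up to at most $CN^{6/5}$. By the Azuma–Hoeffding inequality, it exceeds $N$ with probability at most $e^{-cN^{4/5}}$. Finally, $\sum_ie^{\theta u_i}\le2\Gamma_\theta$ in both systems. ∎

## Appendix C: Proof of Lemma 13

We have $U_1=\beta$ and $U_{s+1}\ge U_s+\beta(s+1)$. Hence $U_s\ge\beta s(s+1)/2$ and $\sum_{s\ge1}\beta/U_s\le2$.

Put $\rho_s=U_{s+1}/U_s\ge1$ for $s\ge1$, with the convention $1/\rho_0=0$. Subtracting consecutive equations and dividing by $U_s$ gives

$$\rho_s+\frac d{\rho_{s-1}}=1+d+dn_s+\frac\beta{U_s},\qquad s\ge1 .$$

By (1), $\alpha+d/\alpha=1+d+dm$. Summing over $s\le r$ therefore yields

$$\sum_{s=1}^r\Big(\rho_s+\frac d{\rho_s}\Big)\le r\Big(\alpha+\frac d\alpha\Big)+2+d .$$

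The function $x\mapsto e^x+de^{-x}$ is convex, and its derivative at $\log\alpha$ is $\alpha-d/\alpha>0$. Bounding each summand below by the tangent at that point gives

$$\Big(\alpha-\frac d\alpha\Big)\Big(\log\frac{U_{r+1}}{U_1}-r\log\alpha\Big)\le2+d .$$

Thus $U_{r+1}\le C\beta\alpha^r$. ∎
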